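\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bW}{{\mathbf W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Absolute continuity of the IDS]{A short proof of the absolute continuity of the integrated density of states at large coupling}
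\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Wang, Xu, You and Zhou that the integrated density of states of a quasi-periodic Schr\"odinger operator with Diophantine frequency and large trigonometric potential is absolutely continuous. The proof covers long-range operators on $\ell^2(\Z^d)$ and all analytic potentials. It uses no duality, reducibility, localization or H\"older continuity, and it excludes no energies. It combines a zero count for one trigonometric polynomial with a fixed-energy Green's function estimate, which we also prove.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Schr\"odinger operators on $\ell^2(\Z)$}
Let $\T=\R/\Z$ and $V\in C^\omega(\T,\R)$. We study the operators
\begin{equation}\label{op1}
(H_{\varepsilon^{-1}V,\alpha,x}u)_m=u_{m+1}+u_{m-1}+\varepsilon^{-1}V(x+m\alpha)u_m,\qquad m\in\Z,
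\end{equation}
with phase $x\in\T$ and frequency $\alpha$. If $\mu_x$ is the spectral measure of the basis vector at the origin, the density of states measure and the integrated density of states (IDS) are
\[
\nu=\int_\T\mu_x\,dx,\qquad \mathcal N(E)=\nu(-\infty,E].
\]
We write $\alpha\in DC_d$ if $\alpha\in\R^d$ and, for some $\gamma,\tau>0$,
\begin{equation}\label{dc}
\dist(\la k,\alpha\ra,\Z)\ge\gamma|k|^{-\tau}\qquad\text{for all }k\in\Z^d\setminus\{0\}.
\end{equation}
For $\alpha\in DC_1$, non-constant $V$ and small $\varepsilon$, almost every $\mu_x$ is pure point by a theorem of Eliasson \cite{Eli97}. He asked what happens after averaging in $x$.

\begin{problem}[Eliasson, {\cite[Problem 4.2.1]{MY}}]
Decide whether $\mathcal N$ is absolutely continuous or singular continuous for small $|\varepsilon|$.
\end{problem}

Wang, Xu, You and Zhou \cite{WXYZ} solved this problem for trigonometric polynomials $V$, and Li, Wang, You and Zhou \cite{LWYZ} extended the solution to analytic $V$. Our purpose is to give an elementary proof.

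\begin{Theorem}\label{main}
Let $\alpha\in DC_1$ and $V\in C^\omega(\T,\R)$. There is $\varepsilon_0=\varepsilon_0(\alpha,V)>0$ such that the IDS of \eqref{op1} is absolutely continuous for $0<|\varepsilon|<\varepsilon_0$.
\end{Theorem}

We recall the other results for positive Lyapunov exponent. Goldstein and Schlag \cite{GS} obtained absolute continuity for almost every frequency. At a fixed frequency, Avila and Damanik \cite{AD} treated the non-critical almost Mathieu operator, and Ge, Jitomirskaya and Zhao \cite{GJZ} its small analytic perturbations. Recently Ge and Jitomirskaya \cite[Theorem 1.4]{GJ} proved absolute continuity on the whole set where the Lyapunov exponent of \eqref{op1} is positive, for a class of frequencies containing $DC_1$. Their proof builds on Avila's global theory \cite{A} and on the symplectic center of the dual operator.

\subsection{Long-range operators on $\ell^2(\Z^d)$}
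Our argument is the same in every dimension. For a real analytic function $W(\theta)=\sum_k\hat W_ke^{2\pi\ii\la k,\theta\ra}$ on $\T^d$, let
\begin{equation}\label{op2}
(L^W_{\varepsilon^{-1}V,\alpha,x}u)_m=\sum_{k\in\Z^d}\hat W_ku_{m-k}+\varepsilon^{-1}V(x+\la m,\alpha\ra)u_m,\qquad m\in\Z^d,
\end{equation}
and define $\nu$ and $\mathcal N$ as before.

\begin{Theorem}\label{main2}
Let $\alpha\in DC_d$, and let $V\in C^\omega(\T,\R)$ and $W\in C^\omega(\T^d,\R)$ be not both constant. There is $\varepsilon_0=\varepsilon_0(\alpha,d,V,W)>0$ such that the IDS of \eqref{op2} is absolutely continuous for $0<|\varepsilon|<\varepsilon_0$.
\end{Theorem}

\begin{Remark}
Theorems \ref{main} and \ref{main2} contain Theorems 1.1 and 1.2 of \cite{WXYZ}, as well as the absolute continuity theorem of \cite{LWYZ}. If $V$ and $W$ are both constant, then \eqref{op2} is a multiple of the identity, a case which is tacitly excluded in \cite{WXYZ}.
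\end{Remark}

The proof in \cite{WXYZ} passes to the dual cocycle. A KAM scheme that keeps track of transversality in the energy shows that this cocycle is reducible outside a set of Hausdorff dimension zero. The H\"older continuity of the IDS \cite{GYZ} then shows that this set carries no mass. In \cite{LWYZ} a KAM scheme is run on a finite-dimensional center bundle. We neither use nor reprove these reducibility theorems.

Instead we compare $\nu$ with its analogue $\nu_n$ for a cube of side $2n+1$. Let $P_\eta$ be the Poisson kernel and $\eta_n=e^{-\sqrt n}$. The proof has two parts.
\begin{enumerate}
\item The measures $\nu$ and $\nu_n$ cannot be told apart at resolution $\eta_n$ or $\eta_{n+1}$. This follows from the decay of the Green's function.
\item Up to a small mass, $\nu_n$ has a density whose total variation is far smaller than $1/\eta_n$. The reason is that the eigenvalues in the cube are algebraic functions of $e^{2\pi\ii x}$ of degree polynomial in $n$, once $V$ is truncated. So they oscillate only polynomially many times.
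\end{enumerate}
It follows that $P_{\eta_n}*\nu$ and $P_{\eta_{n+1}}*\nu$ are within $O(n^{-2})$ of the same function in $L^1$. Hence $P_{\eta_n}*\nu$ converges in $L^1$, and its limit is the density of $\nu$.

Several of the ideas in (2) have a history. Discarding the flat parts of finite-volume eigenvalue graphs is an idea of Goldstein and Schlag \cite{GS}. The closest argument to ours is that of Han, Schlag and Yang \cite[Section 3]{HSY} in their proof of Cantor spectrum. They truncate $V$ and count the flat parts by B\'ezout's theorem at a fixed frequency. We count with Hermite's classical trace form, and we also bound the variation of the density coming from the steep parts. Producing a density by balancing a rate of approximation against the regularity of the approximants is a familiar method in probability \cite{FP,BC}. It also underlies Dolzhenko's inverse theorem for rational approximation \cite{D}.

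\subsection{Green's functions at a fixed energy}
Multiplying \eqref{op2} by $\varepsilon$ only rescales the energy. From now on we therefore work with
\[
H(x)=\operatorname{diag}\big(V(x+\la m,\alpha\ra)\big)_{m\in\Z^d}+\varepsilon\bW,\qquad \bW(m,m')=\hat W_{m-m'},
\]
and $\nu$ denotes its density of states measure. We use the norm $|m|=\max_i|m_i|$, and we increase $\tau$ in \eqref{dc} so that $\tau\ge d$. Let $H_n(x)$ be the restriction of $H(x)$ to $Q_n=\{m:|m|\le n\}$, and let $G_n(x,z)=(H_n(x)-z)^{-1}$. For $s\ge0$ and a matrix $S$ indexed by a subset of $\Z^d$, put
\[
\|S\|_s=\sup_{m}\sum_{m'}e^{s|m'-m|}|S(m',m)|.
\]
A bound on $G_n$ always includes the assertion that the inverse exists.

\begin{Theorem}\label{green}
Let $\alpha,V,W$ be as in Theorem \ref{main2}, with $V$ non-constant, and let $p=2\tau+1$. There are $\kappa,n_0,\varepsilon_0>0$ with the following property. For all $|\varepsilon|<\varepsilon_0$, $z\in\C$, $n\ge n_0$ and $e^{-n}\le r\le\frac12$,
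\[
\|G_n(x,z)\|_\kappa\le r^{-n^{1/4}}
\]
for all $x\in\T$ outside a set of measure at most $2n^pr$.
\end{Theorem}

Large deviation estimates of this type are well known. The method of applying Cartan's estimate to a determinant attached to the resonant sites is due to Bourgain, Goldstein and Schlag \cite{BGS}; see also \cite{B,Liu}, and \cite{CSZ} for a finer multi-scale analysis. We give a full proof, which is short because it works with complex phases and a submultiplicative norm.

Section \ref{s2} fixes notation, and Section \ref{s3} contains the tools, including the zero count. Theorem \ref{green} is proved in Section \ref{s4}, and Theorems \ref{main} and \ref{main2} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Constants and norms}
Fix $\kappa\in(0,1)$ such that $V$ is holomorphic and bounded on $|\Im x|<8\kappa$ and
\[
w:=1+\sum_k|\hat W_k|e^{2\kappa|k|}<\infty.
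\]
Put $b=3+\sup_{|\Im x|<8\kappa}|V(x)|$. We always assume $|\varepsilon|w\le1$. Then $\|\varepsilon\bW\|_{2\kappa}\le1$, and $\nu$ is supported in the interior of $I=[-b+1,b-1]$. The letter $C$ denotes constants depending only on $d,\gamma,\tau,V,W$. The distance from a phase to a set of phases is taken in $\C/\Z$.

Let $(\be_m)$ be the standard basis of $\ell^2(\Z^d)$ and $|u|_{s,m}=\sum_{m'}e^{s|m'-m|}|u_{m'}|$. Then
\[
\|S\|_s=\sup_m|S\be_m|_{s,m},\qquad |Su|_{s,m}\le\|S\|_s|u|_{s,m}.
\]
In particular $\|\cdot\|_s$ is submultiplicative, and it dominates the spectral radius of a finite matrix. The operator norm on $\ell^2$ is written $\|\cdot\|$.

\subsection{The Poisson kernel}
Let $P_\eta(t)=\frac{\eta}{\pi(t^2+\eta^2)}$. If $\mu$ is the spectral measure of a vector $\xi$ for a self-adjoint operator $A$, then
\begin{equation}\label{borel}
(P_\eta*\mu)(E)=\tfrac1\pi\Im\la\xi,(A-E-\ii\eta)^{-1}\xi\ra.
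\end{equation}
Suppose that $\|\varphi\|_{L^1}\le1$ and that $\varphi$ has total variation $\Var\varphi<\infty$ on $\R$. Then
\[
\|\varphi(\cdot-t)-\varphi\|_{L^1}\le\min(2,|t|\Var\varphi)\le(2|t|\Var\varphi)^{1/2}.
\]
Since $\int P_\eta(t)|t|^{1/2}dt=(2\eta)^{1/2}$, we get
\begin{equation}\label{bv}
\|P_\eta*\varphi-\varphi\|_{L^1}\le2(\eta\Var\varphi)^{1/2}.
\end{equation}

\subsection{Two classical facts}
By Rellich's theorem \cite[Chapter II, \S6]{K}, a real analytic family $A(x)$, $x\in\R$, of Hermitian $M\times M$ matrices has an orthonormal basis of eigenvectors $\psi_j(x)$ with eigenvalues $E_j(x)$, all real analytic on $\R$. They need not be periodic when $A$ is. Differentiation gives $E_j'=\la\psi_j,A'\psi_j\ra$.

Banach's indicatrix formula states that, for a real $C^1$ function $y$ on an interval $J$,
\begin{equation}\label{banach}
\int_J|y'(x)|\,dx=\int_\R\#\{x\in J:y(x)=c\}\,dc.
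\end{equation}

\section{Preparation lemmas}\label{s3}

\subsection{Averaged spectral measures of trigonometric matrices}
We call $A(x)$ a \emph{trigonometric matrix of degree $\ell\ge1$} if it is Hermitian for real $x$ and its entries are trigonometric polynomials of degree at most $\ell$. In this subsection $A(x)$ is such a matrix, of size $M\times M$, and $A(0)$ has simple spectrum. Let $E_j,\psi_j$ be given by Rellich's theorem.

\begin{Lemma}\label{count}
Let $B(x)$ be an $M\times M$ trigonometric matrix of degree $\ell$. If none of the functions $b_j=\la\psi_j,B\psi_j\ra$ vanishes identically, then
\[
\sum_{j=1}^M\#\{x\in(0,1):b_j(x)=0\}\le2\ell M^2.
\]
\end{Lemma}

\begin{proof}
Since $\tr(BA^{i+k})=\sum_jE_j^i\,b_j\,E_j^k$, Vandermonde's formula gives
\[
\det\big(\tr(BA^{i+k})\big)_{0\le i,k<M}=\prod_jb_j\prod_{i<j}(E_i-E_j)^2.
\]
The $(i,k)$ entry on the left has degree at most $\ell(1+i+k)$. So the determinant is a trigonometric polynomial of degree at most $\ell M^2$. The factors on the right are analytic and none vanishes identically. Hence they have at most $2\ell M^2$ zeros in $(0,1)$ altogether, counted with multiplicity.
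\end{proof}

The next proposition is the source of absolute continuity. Fix a unit vector $\xi\in\C^M$, and let $\nu_A$ be the average over $x\in\T$ of the spectral measure of $\xi$ for $A(x)$.

\begin{Proposition}\label{smooth}
Let $\delta,\omega>0$, and suppose that
\begin{equation}\label{wegner}
\mes\{x\in\T:\dist(E,\spec A(x))\le2\delta\}\le\omega\qquad\text{for every }E\in\R.
\end{equation}
Then there is $\varphi\in L^1(\R)$ such that, for every $\eta>0$,
\[
\|P_\eta*\nu_A-\varphi\|_{L^1}\le5\ell M^2\omega+8(\ell M^2\eta/\delta)^{1/2}.
\]
\end{Proposition}

\begin{proof}
If $\omega\ge1$, take $\varphi=0$. Otherwise no $E_j$ is constant, by \eqref{wegner}. Put $a_j=|\la\xi,\psi_j\ra|^2\le1$. Then $\nu_A$ is the sum over $j$ of the images under $E_j$ of the measures $a_j\,dx$ on $(0,1)$.

Choose $\delta'\in[\delta,2\delta]$ so that no $E_j'$ is identically $\delta'$ or $-\delta'$. For each $j$, cut a copy of $(0,1)$ at the points where $|E_j'|=\delta'$. By Lemma \ref{count} with $B=A'\pm\delta'$, this produces at most $M+4\ell M^2\le5\ell M^2$ open intervals in all. Call such an interval \emph{flat} if $|E_j'|<\delta'$ on it, and \emph{steep} otherwise.

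On a flat interval, $E_j$ stays within $2\delta$ of one of its values. By \eqref{wegner} the interval has length at most $\omega$. So the flat intervals contribute mass at most $5\ell M^2\omega$ to $\nu_A$.

On a steep interval $J$, the function $E_j$ is strictly monotone. The contribution of $J$ to $\nu_A$ has a density $\varphi_J$, which vanishes outside $E_j(J)$ and satisfies
\[
\varphi_J\circ E_j=y_J:=a_j/|E_j'|\in[0,1/\delta]\quad\text{on }J.
\]
Counting the two jumps at the ends, $\Var\varphi_J\le2/\delta+\int_J|y_J'|$.

If $y_J(x)=c$, then $x$ is a zero of $a_j+cE_j'$ or of $a_j-cE_j'$. Since no $E_j$ is constant, Lemma \ref{count} applies to $B=\xi\xi^*\pm cA'$ for all but finitely many $c$. For these $c$ it gives $\sum_J\#\{x\in J:y_J(x)=c\}\le4\ell M^2$, where $J$ runs over the steep intervals. By \eqref{banach}, $\sum_J\int_J|y_J'|\le4\ell M^2/\delta$.

Thus $\varphi=\sum_J\varphi_J$ satisfies $\|\varphi\|_{L^1}\le1$ and $\Var\varphi\le14\ell M^2/\delta$, while $\nu_A-\varphi\,dE$ is a positive measure of mass at most $5\ell M^2\omega$. Now apply \eqref{bv}.
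\end{proof}

\subsection{Lower bounds for analytic functions}
The remaining lemmas are standard and are used only for Theorem \ref{green}. The first is a simple form of Cartan's estimate.

\begin{Lemma}\label{cartan}
Let $0<R\le1$ and $h>0$. Let $f$ be holomorphic near the disc $|x-x_0|\le4R$, with $|f|\le e^h$ on this disc and $f(x_0)=1$. Then there is a set $Z$ of at most $2h$ points such that
\[
|f(x)|\ge r^{6h}\quad\text{whenever}\quad|x-x_0|\le R,\quad0<r\le\tfrac12,\quad\dist(x,Z)\ge r.
\]
\end{Lemma}

\begin{proof}
Let $Z$ consist of the zeros $\zeta_1,\dots,\zeta_j$ of $f$ in $|x-x_0|\le2R$, listed with multiplicity. Jensen's formula gives $j\le h/\log2\le3h/2$. Write $f(x)=g(x)\prod_i\frac{x-\zeta_i}{2R}$. The product has modulus at least $1$ on $|x-x_0|=4R$ and at most $1$ at $x_0$. So $|g|\le e^h$ on the disc and $|g(x_0)|\ge1$. The function $h-\log|g|$ is nonnegative and harmonic on $|x-x_0|<2R$. By Harnack's inequality it is at most $3h$ on $|x-x_0|\le R$. Hence $|f(x)|\ge e^{-2h}(r/2)^j\ge r^{3h+2j}\ge r^{6h}$.
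\end{proof}

\begin{Lemma}\label{initial}
Let $V$ be non-constant. There is $C_1>0$ such that for every $|z|\le b$ there is a set $Z_0\subset\C/\Z$ of at most $C_1$ points with
\[
|V(x)-z|\ge r^{C_1}\quad\text{whenever}\quad|\Im x|\le2\kappa,\quad0<r\le\tfrac12,\quad\dist(x,Z_0)\ge r.
\]
\end{Lemma}

\begin{proof}
Cover one period of the strip $|\Im x|\le2\kappa$ by finitely many discs of diameter $\kappa$ centered in the strip. Since $V$ is constant on none of them, there is $c>0$, independent of $z$, such that each disc contains a point $x_0$ with $|V(x_0)-z|\ge c$. Apply Lemma \ref{cartan} to each function $(V-z)/(V(x_0)-z)$, with $R=\kappa$ and $e^h=3b/c$. Let $Z_0$ be the union of the resulting sets. The factor $c$ is absorbed into $r^{C_1}$ because $r\le\frac12$.
\end{proof}

\subsection{Finite rank perturbations of the identity}

\begin{Lemma}\label{cramer}
Let $S$ be a finite square matrix with $\rank(S-1)\le k$ and $\|S\|_s\le\beta$, where $\beta\ge1$. Then $|\det S|\le\beta^k$. If $\det S\ne0$, then $\|S^{-1}\|_s\le(2\beta)^{k+1}/|\det S|$.
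\end{Lemma}

\begin{proof}
The range of $S-1$ is invariant under $S$, and $S$ acts as the identity on the quotient. Let $\lambda_1,\dots,\lambda_j$, $j\le k$, be the eigenvalues of $S$ on this range. Then $\det S=\prod\lambda_i$ and $|\lambda_i|\le\beta$. By the Cayley--Hamilton theorem, the polynomial $(t-1)\prod(t-\lambda_i)=\sum c_it^i$ annihilates $S$. Here $|c_0|=|\det S|$ and $|c_i|\le\binom{j+1}{i}\beta^{j+1-i}$. So $c_0S^{-1}=-\sum_{i\ge1}c_iS^{i-1}$ has norm at most $2^{j+1}\beta^j$.
\end{proof}

\section{The iteration: proof of Theorem \ref{green}}\label{s4}

If $|z|>b$, then $|V-z|\ge3$, and a Neumann series gives $\|G_n(x,z)\|_\kappa\le1$ for all $x\in\T$. So fix $|z|\le b$. Put $\kappa_n=\kappa(1+n^{-1/4})$. Theorem \ref{green} follows by taking $x$ real in the next statement.

\begin{Proposition}\label{iter}
There are $n_0$ and $\varepsilon_0>0$, independent of $z$, such that the following holds for $|\varepsilon|<\varepsilon_0$ and all $n\ge n_0$.

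\smallskip\noindent
\textbf{Property $\mathcal P(n)$.} There is a set $Z_n\subset\C/\Z$ of at most $n^p$ points such that
\[
\|G_n(x,z)\|_{\kappa_n}\le r^{-n^{1/4}}\quad\text{whenever}\quad|\Im x|\le\kappa_n,\quad e^{-n}\le r\le\tfrac12,\quad\dist(x,Z_n)\ge r.
\]
\end{Proposition}

Fix an integer $q\ge5(p+d+1)$. We first take $n_0$ large, depending only on $d,\gamma,\tau,V,W$, and then set $\varepsilon_0=e^{-C_1n_0^q}/(2w)$.

\subsection{Initial scales}
Let $n_0\le n<n_0^q$ and $Z_n=\bigcup_{m\in Q_n}(Z_0-\la m,\alpha\ra)$, with $Z_0$ from Lemma \ref{initial}. Then $\#Z_n\le C_1(2n+1)^d\le n^p$. For $x,r$ as in $\mathcal P(n)$ and $m\in Q_n$,
\[
|V(x+\la m,\alpha\ra)-z|\ge r^{C_1}\ge e^{-C_1n}\ge2\|\varepsilon\bW\|_{2\kappa}.
\]
A Neumann series gives $\|G_n(x,z)\|_{\kappa_n}\le2r^{-C_1}\le r^{-n^{1/4}}$.

\subsection{The inductive step}
Let $N\ge n_0^q$ and $n=\lfloor N^{1/q}\rfloor$, so that $n_0\le n<N$. We assume $\mathcal P(n)$ and prove $\mathcal P(N)$. Write $T(x)=H_N(x)-z$ and
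\[
R=\tfrac{\gamma}{10}(2N)^{-\tau},\qquad\rho=N^{-d-\tau-1},\qquad\Gamma=e^{\sqrt n},\qquad h=N^{1/5}\ge n^{p+d+1}.
\]
We have $N<(n+1)^q$ and $\kappa_n-\kappa_N\ge\frac\kappa2n^{-1/4}$. As $n_0$ is large, it follows that
\begin{equation}\label{param}
e^{-n}\le\rho\le R\le\tfrac12,\qquad\rho^{-n^{1/4}}\le\Gamma,\qquad\kappa_N+5R\le\kappa_n,\qquad e^{-(\kappa_n-\kappa_N)n}\,\Gamma\le\tfrac12.
\end{equation}

\subsubsection*{Step 1: Local solutions}
For $m\in Q_N$, let $c(m)$ be obtained by moving each coordinate of $m$ to the nearest point of $[-N+n,N-n]$. The cube $Q(m)=c(m)+Q_n$ lies in $Q_N$ and contains every $m'\in Q_N$ with $|m'-m|\le n$. The restriction of $H(x)$ to $Q(m)$ is a translate of $H_n(x+\la c(m),\alpha\ra)$. Put
\[
D_m(x)=\dist(x+\la c(m),\alpha\ra,Z_n).
\]
Suppose that $|\Im x|\le\kappa_n$ and $D_m(x)\ge\rho$. By $\mathcal P(n)$, the restriction of $T(x)$ to $Q(m)$ is invertible. Let $u^m(x)$ be the $m$-th column of the inverse, extended by zero. Then $|u^m(x)|_{\kappa_n,m}\le\Gamma$ by \eqref{param}. Let $v^m(x)$ be the restriction of $\varepsilon\bW u^m(x)$ to $Q_N\setminus Q(m)$. It satisfies the same bound and is supported in $|m'-m|>n$. By \eqref{param} again,
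\begin{equation}\label{local}
T(x)u^m(x)=\be_m+v^m(x),\qquad|u^m(x)|_{\kappa_N,m}\le\Gamma,\qquad|v^m(x)|_{\kappa_N,m}\le\tfrac12.
\end{equation}

\subsubsection*{Step 2: Non-resonant base points}
The phases with $D_m(x)<\rho$ for some $m$ lie in at most $(2N+1)^dn^p$ discs of radius $\rho$. Their total area is less than $\pi R^2/4$. Cover the strip $|\Im x|\le\kappa_N$ in $\C/\Z$ by at most $CR^{-2}$ discs of radius $R/2$ centered in the strip. In each of them we can pick a \emph{base point} $x_0$ with $D_m(x_0)\ge\rho$ for all $m\in Q_N$. The discs $|x-x_0|\le R$ then cover the strip, and the discs $|x-x_0|\le4R$ lie in $|\Im x|<\kappa_n$.

At a base point, \eqref{local} holds for every $m$. It says that $T(x_0)\Phi_0=1+K_0$ for matrices with $\|\Phi_0\|_{\kappa_N}\le\Gamma$ and $\|K_0\|_{\kappa_N}\le\frac12$. Hence
\begin{equation}\label{base}
\|T(x_0)^{-1}\|_{\kappa_N}\le2\Gamma.
\end{equation}

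\subsubsection*{Step 3: Counting the resonant sites}
Fix a base point $x_0$, and call $m$ \emph{resonant} if $D_m(x_0)<5R$. By \eqref{dc}, the points $x_0+\la c,\alpha\ra$, $c\in Q_N$, are at distance at least $10R$ from one another. So each point of $Z_n$ is at distance less than $5R$ from at most one of them. Each $c$ equals $c(m)$ for at most $(2n+1)^d$ sites $m$. The number $k$ of resonant sites therefore satisfies
\begin{equation}\label{few}
k\le n^p(2n+1)^d.
\end{equation}
If $m$ is not resonant, then $D_m(x)\ge R\ge\rho$ on the disc $|x-x_0|\le4R$. So \eqref{local} holds on this disc, and $u^m,v^m$ are holomorphic near it.

\subsubsection*{Step 4: Reduction to a determinant}
For $|x-x_0|\le4R$, define matrices $\Phi(x),K(x),F(x)$ on $Q_N$ by their columns:
\[
\begin{array}{l|ccc}
&\Phi(x)\be_m&K(x)\be_m&F(x)\be_m\\\hline
m\text{ not resonant}&u^m(x)&v^m(x)&0\\
m\text{ resonant}&T(x_0)^{-1}\be_m&0&(T(x)-T(x_0))T(x_0)^{-1}\be_m
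\end{array}
\]
The matrix $T(x)-T(x_0)$ is diagonal, with entries of modulus at most $2b$. So \eqref{local} and \eqref{base} give
\[
T\Phi=1+K+F,\qquad\|\Phi\|_{\kappa_N}\le2\Gamma,\qquad\|K\|_{\kappa_N}\le\tfrac12,\qquad\|F\|_{\kappa_N}\le4b\Gamma.
\]
Put $S=1+(1+K)^{-1}F$ and $f=\det S$. Then $\rank(S-1)\le k$ and $\|S\|_{\kappa_N}\le9b\Gamma$. The function $f$ is holomorphic near the disc, and $f(x_0)=1$ because $F(x_0)=0$. Since $T\Phi=(1+K)S$, we have $T^{-1}=\Phi S^{-1}(1+K)^{-1}$ wherever $f\ne0$. By \eqref{few},
\[
\log\big(4\Gamma(18b\Gamma)^{k+1}\big)\le Cn^{p+d+1/2}\le h.
\]
Lemma \ref{cramer} now yields
\[
|f(x)|\le e^h,\qquad\|T(x)^{-1}\|_{\kappa_N}\le e^h/|f(x)|\quad\text{if }f(x)\neq0.
\]

Apply Lemma \ref{cartan} to $f$, and let $Z_N$ be the union of the resulting sets over all base points. Then $\#Z_N\le CR^{-2}h\le N^{2\tau+1}=N^p$. Suppose that $|\Im x|\le\kappa_N$, $0<r\le\frac12$ and $\dist(x,Z_N)\ge r$. Using a base point within $R$ of $x$, we obtain
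\[
\|G_N(x,z)\|_{\kappa_N}\le e^hr^{-6h}\le r^{-8h}\le r^{-N^{1/4}}.
\]
This proves $\mathcal P(N)$, and with it Proposition \ref{iter} and Theorem \ref{green}. \qed

\section{Proof of the main results}\label{s5}

\subsection{Proof of Theorem \ref{main2}}
If $V$ is constant, the Fourier transform shows that $\nu$ is the image of Lebesgue measure on $\T^d$ under $V+\varepsilon W$. In this case $W$ is analytic and non-constant, so $\nabla W\ne0$ almost everywhere and $\nu$ is absolutely continuous.

Now let $V$ be non-constant, and take $\varepsilon_0$ from Theorem \ref{green}. Throughout, $n$ is large and
\[
\delta_n=e^{-n^{1/3}},\qquad\eta_n=e^{-n^{1/2}}.
\]
In $H_n(x)$, replace $V$ by its Fourier partial sum of order $n$. Then add a small constant Hermitian matrix to make the spectrum simple at $x=0$. Since $|\hat V_k|\le be^{-16\pi\kappa|k|}$, this gives a trigonometric matrix $A_n(x)$ of degree $n$ and size $M=(2n+1)^d$ with
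\begin{equation}\label{trunc}
\|A_n(x)-H_n(x)\|\le e^{-\kappa n},\qquad x\in\T.
\end{equation}
Let $\nu_n=\nu_{A_n}$ be the averaged spectral measure of $\xi=\be_0$.

\subsubsection*{Step 1: Regularity of $\nu_n$}
Let $E\in\R$, and apply Theorem \ref{green} with $z=E$ and $r=n^{-p-2d-3}$. Outside a set of phases of measure at most $2n^{-2d-3}$,
\[
\dist(E,\spec H_n(x))\ge\|G_n(x,E)\|_\kappa^{-1}\ge e^{-Cn^{1/4}\log n}>3\delta_n.
\]
By \eqref{trunc}, $A_n$ satisfies \eqref{wegner} with $\delta=\delta_n$ and $\omega=2n^{-2d-3}$. Proposition \ref{smooth} gives $\varphi_n\in L^1(\R)$ such that, for all $0<\eta\le\eta_n$,
\begin{equation}\label{one}
\|P_\eta*\nu_n-\varphi_n\|_{L^1}\le5nM^2\omega+8(nM^2\eta_n/\delta_n)^{1/2}\le Cn^{-2}.
\end{equation}

\subsubsection*{Step 2: Comparison of $\nu_n$ with $\nu$}
Let $\eta\in\{\eta_n,\eta_{n+1}\}$, $E\in\R$ and $z=E+\ii\eta$. We estimate
\[
\Delta(x)=\la\be_0,(H(x)-z)^{-1}\be_0\ra-\la\be_0,(A_n(x)-z)^{-1}\be_0\ra.
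\]
By Theorem \ref{green} with $r=\eta^2$, we have $\|G_n(x,z)\|_\kappa\le e^{3n^{3/4}}$ outside a set of phases of measure at most $2n^p\eta^2$. On that set we use the trivial bound $|\Delta(x)|\le2/\eta$.

For the other phases, let $u=G_n(x,z)\be_0$, extended by zero. Then $(H(x)-z)u=\be_0+v$, where $v$ is the restriction of $\varepsilon\bW u$ to $\Z^d\setminus Q_n$. Thus
\[
\|u-(H(x)-z)^{-1}\be_0\|_{\ell^2}\le\eta^{-1}\|v\|_{\ell^2}\le\eta^{-1}e^{-\kappa n}|v|_{\kappa,0}\le\eta^{-1}e^{-\kappa n+3n^{3/4}}.
\]
By \eqref{trunc} and the resolvent identity, $\|u-(A_n(x)-z)^{-1}\be_0\|_{\ell^2}\le\eta^{-2}e^{-\kappa n}$. So $|\Delta(x)|\le\eta$ for these phases. Integrating in $x$ and using \eqref{borel}, we obtain
\begin{equation}\label{two}
\sup_{E\in\R}|(P_\eta*\nu)(E)-(P_\eta*\nu_n)(E)|\le\eta+4n^p\eta\le n^{-2}.
\end{equation}

\subsubsection*{Step 3: Convergence in $L^1$}
By \eqref{one} and \eqref{two}, both $P_{\eta_n}*\nu$ and $P_{\eta_{n+1}}*\nu$ are within $Cn^{-2}$ of $\varphi_n$ in $L^1(I)$. Therefore
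\[
\sum_n\|P_{\eta_{n+1}}*\nu-P_{\eta_n}*\nu\|_{L^1(I)}<\infty,
\]
and $P_{\eta_n}*\nu$ converges in $L^1(I)$ to some function $\varphi$. It also converges weakly to $\nu$, which is supported in the interior of $I$. Hence $\nu=\mathbf 1_I\varphi\,dE$. \qed

\subsection{Proof of Theorem \ref{main}}
Apply Theorem \ref{main2} with $d=1$ and $W(\theta)=2\cos2\pi\theta$. \qed

\begin{thebibliography}{99}

\bibitem{A}
A. Avila, \textit{Global theory of one-frequency Schr\"odinger operators.} Acta Math. \textbf{215} (2015), 1--54.

\bibitem{AD}
A. Avila; D. Damanik, \textit{Absolute continuity of the integrated density of states for the almost Mathieu operator with non-critical coupling.} Invent. Math. \textbf{172} (2008), 439--453.

\bibitem{BC}
V. Bally; L. Caramellino, \textit{Convergence and regularity of probability laws by using an interpolation method.} arXiv:1409.3118.

\bibitem{B}
J. Bourgain, \textit{Green's function estimates for lattice Schr\"odinger operators and applications.} Ann. of Math. Studies \textbf{158}, Princeton University Press (2005).

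\bibitem{BGS}
J. Bourgain; M. Goldstein; W. Schlag, \textit{Anderson localization for Schr\"odinger operators on $\Z^2$ with quasi-periodic potential.} Acta Math. \textbf{188} (2002), 41--86.

\bibitem{CSZ}
H. Cao; Y. Shi; Z. Zhang, \textit{Anderson localization and H\"older continuity of the integrated density of states for analytic quasiperiodic Schr\"odinger operators.} arXiv:2603.07180.

\bibitem{D}
E. P. Dolzhenko, \textit{The rate of approximation by rational fractions and properties of functions} (Russian). Mat. Sb. \textbf{56} (1962), 403--432.

\bibitem{Eli97}
L. H. Eliasson, \textit{Discrete one-dimensional quasi-periodic Schr\"odinger operators with pure point spectrum.} Acta Math. \textbf{179} (1997), 153--196.

\bibitem{FP}
N. Fournier; J. Printems, \textit{Absolute continuity for some one-dimensional processes.} Bernoulli \textbf{16} (2010), 343--360.

\bibitem{GJ}
L. Ge; S. Jitomirskaya, \textit{Supercritical Anderson localization for Diophantine frequencies.} arXiv:2612.25132.

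\bibitem{GJZ}
L. Ge; S. Jitomirskaya; X. Zhao, \textit{Stability of the non-critical spectral properties I: arithmetic absolute continuity of the integrated density of states.} Commun. Math. Phys. (2023), doi:10.1007/s00220-023-04724-7.

\bibitem{GYZ}
L. Ge; J. You; X. Zhao, \textit{H\"older regularity of the integrated density of states for quasi-periodic long-range operators on $\ell^2(\Z^d)$.} Commun. Math. Phys. \textbf{392} (2022), 347--376.

\bibitem{GS}
M. Goldstein; W. Schlag, \textit{Fine properties of the integrated density of states and a quantitative separation property of the Dirichlet eigenvalues.} Geom. Funct. Anal. \textbf{18} (2008), 755--869.

\bibitem{HSY}
R. Han; W. Schlag; F. Yang, \textit{Cantor spectrum at a fixed Diophantine frequency.} arXiv:2611.31904.

\bibitem{K}
T. Kato, \textit{Perturbation theory for linear operators.} Second edition, Springer (1976).

\bibitem{LWYZ}
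X. Li; Z. Wang; J. You; Q. Zhou, \textit{Transfer operators, canonical center dynamics, and spectral applications for long-range operators.} arXiv:2606.29154.

\bibitem{Liu}
W. Liu, \textit{Quantitative inductive estimates for Green's functions of non-self-adjoint matrices.} Anal. PDE \textbf{15} (2022), 2061--2108.

\bibitem{MY}
S. Marmi; J.-C. Yoccoz, \textit{Some open problems related to small divisors.} In: Dynamical Systems and Small Divisors, Springer (2002), 175--191.

\bibitem{WXYZ}
J. Wang; X. Xu; J. You; Q. Zhou, \textit{Absolute continuity of the integrated density of states in the localized regime.} arXiv:2305.00457.

\end{thebibliography}
\end{document}
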